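\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[Porous Medium Equation with Fractional Pressure]
{Asymptotic Behaviour of Solutions\\ for the Porous Medium Equation\\ with Fractional Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The porous medium equation with pressure $(-\Delta)^{-s}u$ is considered in $\R^n$, for all $n\geq2$ and $0<s<1$, without symmetry or smallness assumptions. Every weak solution with bounded and sufficiently decaying initial value is shown to approach, in $L_1$ and at the rate $\tau^{-2/(n+2)}$, the self-similar solution with the same mass and centre of mass. This exponent is optimal. The proof rests on a one-sided comparison principle, which produces a strict Lyapunov functional, and on the {\it normal stability} of the manifold of self-similar profiles.
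\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
This paper is concerned with the spreading of a density which is transported, according to Darcy's law, by a pressure depending on it nonlocally.

Let $n\geq2$ and $0<s<1$, and let $K=(-\Delta)^{-s}$ denote the Riesz potential,
$$Kf=k*f,\qquad k(z)=c_{n,s}|z|^{-\alpha},\qquad \alpha:=n-2s.$$
The density $u(\tau,x)\geq0$ is subject to
\begin{equation}\label{pme}
\begin{aligned}
\partial_\tau u&=\dv(u\nabla Ku)&&\mbox{in }(0,\infty)\times\R^n,\\
u(0)&=u_0&&\mbox{in }\R^n.
\end{aligned}
\end{equation}
Problem \eqref{pme} is the {\em porous medium equation with fractional pressure} of Caffarelli and V\'azquez \cite{CV11a}. It is also the mean field equation of an overdamped Riesz gas. Compactly supported data lead to compactly supported solutions, so that there is a free boundary. For each mass there is a self-similar solution \cite{CV11b,BIK15}, given, after a shift in time, by
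\begin{equation}\label{barenblatt}
\begin{aligned}
&U_b(\tau,x)=L^{-n}B_b(x/L),\qquad L=(1+(\alpha+2)\tau)^{1/(\alpha+2)},\\
&B_b(x)=A(b-|x|^2)_+^{1-s},\qquad b>0,
\end{aligned}
\end{equation}
with a constant $A=A(n,s)$.

Weak solutions were constructed in \cite{CV11a,BIK15,LMS18}, and their H\"older continuity was studied in \cite{CSV13}. For bounded, exponentially decaying data, convergence to \eqref{barenblatt} was obtained in \cite{CV11b} by compactness, hence without a rate. Carrillo, Huang, Santos and V\'azquez \cite{CHSV15} proved rates for $n=1$. Their argument uses displacement convexity of the energy, which fails for $n\geq2$, and they left this case open. Rates are also known for the limiting case $s=1$, where the density satisfies an ordinary differential equation along trajectories; cf.\ \cite{BLL12,ST21}. We are not aware of any rate for $n\geq2$ and $0<s<1$.

Here we solve this problem. If $u_0$ is bounded and decays like a sufficiently high power of $|x|$, and $x_0$ denotes its centre of mass, then
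$$|u(\tau,\cdot+x_0)-U_b(\tau)|_{L_1}\leq C(1+\tau)^{-2/(n+2)},$$
where $b$ is determined by the mass. The exponent cannot be improved. For compactly supported data we obtain a pointwise upper bound, and a bound on the support, with the same rate. These results are stated in Theorem \ref{main} and Proposition \ref{optimal}. They hold for every weak solution in the natural energy class, so uniqueness is not needed.

Our argument resembles in outline the work of K\"ohne, Pr\"uss and Wilke \cite{KPW13} on two-phase flows. There a strict Lyapunov functional brings the solution close to the manifold of equilibria. This manifold is normally stable, and the {\em generalized principle of linearized stability} \cite{PSZ09} then yields exponential convergence. In \cite{KPW13} the nonlinear remainder is controlled by mapping the free boundary to a fixed one and using maximal regularity. This is not possible for \eqref{pme}, since too little is known about the regularity of $u$ and of its support.

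We use the equilibria themselves instead. Although \eqref{pme} has no general comparison principle, the solutions $U_b$ turn out to be upper barriers. The reason is the identity
\begin{equation}\label{key}
{\rm div}_x\big(B_b(x)\nabla k(x-y)\big)=2\alpha c_{n,s}\,\partial_bB_b(x)\,\frac{b-x\cdot y}{|x-y|^{\alpha+2}},\qquad x\neq y,
\end{equation}
whose right-hand side is positive for $|x|^2,|y|^2<b$. As a consequence, the smallest $b$ with $u\leq U_b$ is a strict Lyapunov functional. Moreover, \eqref{key} turns the decay of finitely many modes of the linearization into a pointwise bound.

Barrier arguments for \eqref{pme} go back to the {\em true supersolutions} of \cite{CV11a}, which serve to prove finite propagation. The use of an integral bound at a touching point is familiar from nonlocal Harnack inequalities \cite{CS09}. For local diffusion equations, sharp rates have been related to the spectrum of the linearization in \cite{DM05,Sei14}, among others.

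%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transformation to Self-Similar Variables}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We write $|\cdot|_p$ for the norm of $L_p(\R^n)$ and $\jx=(1+|x|^2)^{1/2}$. By a {\em weak solution} of \eqref{pme} we mean a nonnegative distributional solution of the initial value problem with
$$u\in L_{\infty,loc}([0,\infty);L_1\cap L_\infty)\cap L_{2,loc}([0,\infty);H^{1-s}).$$
We always take its weakly continuous representative. Splitting low and high frequencies shows $\nabla Ku\in L_\infty+H^s$ for a.e.\ time, so the flux $u\nabla Ku$ is integrable. For bounded data, such solutions exist by \cite{CV11a} in the case of exponential decay, and by \cite{LMS18} in the case of a finite second moment.

With $L$ as in \eqref{barenblatt} we set $t=\log L$ and $u(\tau,x)=L^{-n}\rho(t,x/L)$. This gives
\begin{equation}\label{fp}
\partial_t\rho=\dv(\rho\nabla P_\rho),\qquad P_\rho:=K\rho+|x|^2/2,\qquad \rho(0)=\rho_0:=u_0.
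\end{equation}
Symmetrization of the nonlinear term yields
\begin{equation}\label{weak}
\frac{d}{dt}\int\psi\rho\,dx=-Q_\psi(\rho,\rho)-\int\rho\,x\cdot\nabla\psi\,dx
\end{equation}
for test functions $\psi$, where
$$Q_\psi(f,g):=\frac12\iint(\nabla\psi(x)-\nabla\psi(y))\cdot\nabla k(x-y)f(x)g(y)\,dx\,dy.$$
With $c_1:=\alpha c_{n,s}$ we have, for $z\neq0$,
\begin{equation}\label{kernel}
\nabla k(z)=-c_1z|z|^{-\alpha-2},\qquad \Delta k(z)=2(1-s)c_1|z|^{-\alpha-2}.
\end{equation}
In particular, the kernel of $Q_\psi$ is bounded by $C|\nabla^2\psi|_\infty k(x-y)$. We also note
\begin{equation}\label{Kbound}
|Kf|_\infty\leq C|f|_1^{\gamma}|f|_\infty^{1-\gamma},\qquad \gamma:=2s/n<1.
\end{equation}
By truncation of $\psi=1$, $|x|^2$ and $x_i$ in \eqref{weak}, the mass is conserved, a finite second moment stays locally bounded in time, and then $\int x\rho\,dx=e^{-t}\int x\rho_0\,dx$.

Problem \eqref{pme} is invariant under translations, and \eqref{fp} is invariant under the scaling $\rho\mapsto r^{2-2s}\rho(t,x/r)$. Therefore we may and will assume that the mass equals
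$$M:=|B|_1,\qquad B:=B_1.$$
Then $|B_b|_1=Mb^{\alpha/2+1}$. We abbreviate $\dot B_b:=\partial_bB_b$.

Let $g(z):=\Gamma(z-s)/\Gamma(z)$. The constant in \eqref{barenblatt} is $A=4^s/(2\Gamma(2-s)g(n/2+1))$, and
\begin{equation}\label{omega}
\nabla P_{B_b}(x)=x\,\omega(|x|^2/b),\qquad \omega(q)=c\int_{\min\{1,1/q\}}^1r^{n/2-s}(1-r)^{s-1}\,dr,
\end{equation}
where $c$ is such that $\omega(\infty)=1$. Indeed, $\nabla B_b=-2x\dot B_b$. By Bochner's relation, $K(x\dot B_b)$ is $x$ times the Riesz potential of the same radial profile in dimension $n+2$. This profile is a multiple of the equilibrium measure of the ball, whose potential is given in \cite{BGR61}. By \eqref{omega},
$$\cE:=\{B_b:\,b>0\}$$
is a one-dimensional manifold of equilibria of \eqref{fp}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Linearized Problem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In the unit ball the linearization of \eqref{fp} at $B$ reads $\partial_tf=\dv(B\nabla Kf)$. We work with the dual operator
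$$\cL\psi:=-K\dv(B\nabla\psi).$$
Let $V_\ell$ be a homogeneous harmonic polynomial of degree $\ell$, and set
$$\psi_{\ell,j}(x):=V_\ell(x)P_j^{(-s,\,n/2+\ell-1)}(2|x|^2-1),\qquad \ell,j\geq0,$$
where $P_j^{(\cdot,\cdot)}$ are the Jacobi polynomials. These are the orthogonal polynomials for the weight $(1-|x|^2)_+^{-s}$. Those with $\ell+2j\leq d$ span the polynomials of degree at most $d$.

\begin{proposition}\label{spectrum}
In the unit ball we have $\cL\psi_{\ell,j}=\lambda_{\ell,j}\psi_{\ell,j}$, where
$$\lambda_{\ell,j}=\big[\ell(1-s)+2j(\ell+j+n/2-s)\big]\frac{g(j+1)\,g(n/2+\ell+j)}{\Gamma(2-s)\,g(n/2+1)}.$$
In particular,\\
(a) $\lambda_{0,0}=0$, $\lambda_{1,0}=1$ and $\lambda_{0,1}=\alpha+2$;\\
(b) $\lambda_*:=\lambda_{2,0}=2(\alpha+2)/(n+2)\in(1,2)$;\\
(c) $\lambda_{\ell,j}\geq\lambda_*$ whenever $\ell+2j\geq2$.
\end{proposition}

\begin{proof}
We have $-\dv(B\nabla\psi)=A(1-|x|^2)_+^{-s}T\psi$ with
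$$T=-(1-|x|^2)\Delta+2(1-s)x\cdot\nabla.$$
The operator $T$ is symmetric for the weight, and it leaves the span of $|x|^{2i}V_\ell$, $i\leq j$, invariant. Hence $\psi_{\ell,j}$ is an eigenfunction. Comparing leading terms gives the eigenvalue $2\ell(1-s)+4j(\ell+j+n/2-s)$.

Next we use the formula of Dyda, Kuznetsov and Kwa\'snicki \cite{DKK17}. If $\sigma>0$ and $\psi=V_\ell P_j^{(\sigma,n/2+\ell-1)}(2|x|^2-1)$, then
$$(-\Delta)^{\sigma}\big[(1-|x|^2)_+^{\sigma}\psi\big]=4^\sigma\frac{\Gamma(j+1+\sigma)\Gamma(n/2+\ell+j+\sigma)}{\Gamma(j+1)\Gamma(n/2+\ell+j)}\,\psi\quad\mbox{for }|x|<1.$$
For fixed $x$ both sides are analytic in ${\rm Re}\,\sigma>-1$, so we may take $\sigma=-s$. This proves the formula for $\lambda_{\ell,j}$, and (a), (b) follow.

For $\ell\geq1$ we have
$$\frac{\lambda_{\ell+1,0}}{\lambda_{\ell,0}}=\frac{(\ell+1)(\ell+n/2-s)}{\ell(\ell+n/2)}>1.$$
The function $h(z)=\Gamma(z+1-s)/\Gamma(z)$ is increasing. Therefore, if $j\geq1$,
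$$\lambda_{\ell,j}\geq\frac{2h(j)h(n/2+\ell+j)}{\Gamma(2-s)g(n/2+1)}\geq\alpha+2>\lambda_*.$$
This shows (c).
\end{proof}

Thus $0$ is a simple eigenvalue. It belongs to the tangent $\dot B_1$ of $\cE$, and the remaining eigenvalues are bounded below by $1$. In this sense $B$ is {\em normally stable}. The eigenvalue $1$ comes from translations, and its modes vanish if the centre of mass is zero.

The next lemma estimates the nonlinear remainder.

\begin{lemma}\label{remainder}
Let $\psi=\psi_{\ell,j}$ have degree at most $d$, let $0\leq\rho\leq C_0$ with $\jx^d\rho\in L_1$, and set $f=\rho-B$. Then
\begin{multline*}
\Big|Q_\psi(\rho,\rho)+\int\rho\,x\cdot\nabla\psi\,dx-\lambda_{\ell,j}\int\psi f\,dx\Big|\\
\leq C|f|_1^\gamma\int\jx^d|f|\,dx+C\int\jx^d(|x|-1)_+^s\rho\,dx,
\end{multline*}
where $C$ depends only on $n,s,\psi,d,C_0$.
\end{lemma}

\begin{proof}
Since $B$ is an equilibrium,
$$Q_\psi(\rho,\rho)+\int\rho\,x\cdot\nabla\psi\,dx=\int\Psi f\,dx+Q_\psi(f,f),$$
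with
$$\Psi(x)=x\cdot\nabla\psi(x)+\int(\nabla\psi(x)-\nabla\psi(y))\cdot\nabla k(x-y)B(y)\,dy=\nabla\psi\cdot\nabla P_B+\cL\psi.$$
By \eqref{omega} and Proposition \ref{spectrum}, $\Psi=\lambda_{\ell,j}\psi$ in the unit ball. Locally, the kernel in the integral is $O(|x-y|^{2s-n})$ and its gradient in $x$ is $O(|x-y|^{2s-n-1})$. Hence $\Psi$ is locally of class $C^s$. As $\Psi=O(\jx^d)$, we get
$$|\Psi-\lambda_{\ell,j}\psi|\leq C\jx^d(|x|-1)_+^s.$$
Outside the unit ball we have $f=\rho$. Finally, $|Q_\psi(f,f)|\leq C\int\jx^d|f|\,K|f|\,dx$, and \eqref{Kbound} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Comparison Principle}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The Barriers}
To treat weak solutions, and data without compact support, we need barriers which are smooth and positive. We obtain them by averaging over $\cE$. For $N\geq n+3$ consider the probability density $\nu(\sigma)=N(N+1)\sigma(1+\sigma)^{-N-2}$ on $(0,\infty)$. For $b>0$ and $0<\ve\leq1$ let
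$$W=W^N_{b,\ve}:=\int_0^\infty B_{b(1+\ve\sigma)}\,\nu(\sigma)\,d\sigma,\qquad
W^\flat:=\int_0^\infty\dot B_{b(1+\ve\sigma)}\,\nu(\sigma)\,d\sigma.$$
Then $W\geq B_b$ and $\nabla W=-2xW^\flat$, and $W\to B_b$ uniformly as $\ve\to0$. Throughout we write
$$q:=|x|^2/b,\qquad v:=(1-1/q)_+,\qquad\mbox{so that }\ qv=(q-1)_+.$$
We have
$$W=A(b\ve)^{1-s}w\Big(\frac{1-q}{\ve}\Big),\qquad w(z):=\int_0^\infty(z+\sigma)_+^{1-s}\nu(\sigma)\,d\sigma,$$
and $W/W^\flat=b\ve\,w/w'$. The function $w$ is of class $C^2$. With constants depending on $N$ it satisfies
\begin{equation}\label{w}
\begin{aligned}
&w(z)\approx(1+z)^{1-s}\ \ (z\geq0),\qquad w(z)\approx(1+|z|)^{1-s-N}\ \ (z\leq0),\\
&w/w'\approx1+|z|,\qquad \lim_{z\to-\infty}|z|w'/w=N-1+s,
\end{aligned}
\end{equation}
and $w''/w=O(z^{-2})$ as $z\to-\infty$. For negative $z$ this follows from the substitution $\sigma=|z|r$. Consequently, $\jx\nabla\log W$ and $\nabla^2\log W$ are bounded, and
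\begin{equation}\label{tails}
W\geq c\,b^{1-s}\ve^N(1+q)^{1-s-N},\qquad W\leq Cb^{1-s}\ve^N(q-1)^{1-s-N}\ \ (q>1).
\end{equation}

Since $(1-s)B_b=(b-|x|^2)\dot B_b$, the function
\begin{equation}\label{beta}
\beta(x):=|x|^2+(1-s)\frac{W}{W^\flat}=\frac1{W^\flat}\int_0^\infty b(1+\ve\sigma)\dot B_{b(1+\ve\sigma)}\,\nu(\sigma)\,d\sigma
\end{equation}
satisfies $\beta\geq\max\{b,|x|^2\}$. From \eqref{kernel} we obtain the analogue of \eqref{key},
\begin{equation}\label{keyW}
W(x)\Delta k(x-y)+\nabla W(x)\cdot\nabla k(x-y)=2c_1W^\flat(x)\frac{\beta(x)-x\cdot y}{|x-y|^{\alpha+2}}.
\end{equation}

\subsection{Comparison with Weak Solutions}
Now let $b$ and $\ve$ be $C^1$-functions of $t\geq t_0$, and let $\rho$ be a weak solution with finite second moment. We put
$$F:=(\rho-W)_+,\qquad G:=(W-\rho)_+,$$
and
$$\cR:=\frac{\dv(W\nabla P_W)-\partial_tW}{W^\flat}-2c_1\int G(y)\frac{\beta(x)-x\cdot y}{|x-y|^{\alpha+2}}\,dy.$$

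\begin{lemma}\label{comparison}
Suppose that $\rho(t_0)\leq W(t_0)$, and that $\cR\leq0$ a.e.\ on the set where $F>0$. Then $\rho(t)\leq W(t)$ for all $t\geq t_0$.
\end{lemma}

\begin{proof}
We work on a bounded time interval. Set
$$H(t):=\int_{\{\rho>W\}}\big(\rho\log(\rho/W)-\rho+W\big)\,dx,$$
and denote by $(\cdot|\cdot)$ the inner product of $\dot H^{1-s}$. By Lemma \ref{chain} in the appendix, $H$ is absolutely continuous, $H(t_0)=0$, and
\begin{equation}\label{entropy}
H'=-(F|\rho)+n\int F\,dx+\int F\big(\nabla\log W\cdot\nabla P_\rho-\partial_t\log W\big)\,dx.
\end{equation}
We insert $\rho=W+F-G$ and consider the three contributions.

The terms containing neither $KF$ nor $KG$ add up to
$$\int\frac FW\big(\dv(W\nabla P_W)-\partial_tW\big)\,dx.$$

The contribution of $F$ is
$$-(F|F)+Q_{\log W}(F,F)\leq C\int F\,KF\,dx\leq C(|F|_1^2+|F|_2^2)\leq CH.$$
The last step holds because the integrand of $H$ is at least $F^2/(2\rho)$, and $\rho\in L_1\cap L_\infty$.

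Finally, $(-\Delta)^{1-s}$ has the kernel $-\Delta k$ off the diagonal, and $FG=0$. Hence
$$(F|G)=-\iint F(x)G(y)\Delta k(x-y)\,dx\,dy,$$
and this integral is finite. Since $|\nabla k|\leq C(\Delta k+1)$, the term with $\nabla KG$ is an absolutely convergent double integral as well. By \eqref{keyW}, the contribution of $-G$ is therefore
$$-2c_1\iint\frac{F(x)}{W(x)}W^\flat(x)\,G(y)\frac{\beta(x)-x\cdot y}{|x-y|^{\alpha+2}}\,dy\,dx.$$
Altogether, $H'\leq CH+\int(F/W)W^\flat\cR\,dx\leq CH$. Gronwall's lemma gives $H=0$.
\end{proof}

\subsection{The Basic Inequality}
We set $\theta:=s(1-s)$ and
$$I(x):=c_1\int_{|y|^2\leq b}G(y)\frac{|x-y|^2+b-|y|^2}{|x-y|^{\alpha+2}}\,dy.$$

\begin{proposition}\label{basic}
There are $N_1\geq n+3$ and $c_0>0$, depending only on $n$ and $s$, such that the following holds for each $N\geq N_1$. If
$$p:=-b'/b\in[0,1],\qquad a:=-\ve'/\ve\geq0,$$
then
\begin{equation}\label{basicineq}
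\cR/b\leq p+\eta-I/b-c_0qv^s+(2p+2a+\eta)qv,\qquad \eta:=C_N(1+a)\ve^\theta,
\end{equation}
where $C_N$ depends only on $n,s,N$.
\end{proposition}

\begin{proof}
The only property of $G$ used below is $0\leq G\leq W$. By scaling, we may therefore assume $b=1$ at the time considered. Let $\Sigma:=(q-1)/\ve$. By \eqref{w} there is $\Sigma_0=\Sigma_0(N)$ such that
\begin{equation}\label{ratio}
W/W^\flat\leq2(q-1)/N\quad\mbox{for }\Sigma\geq\Sigma_0.
\end{equation}
Enlarging $\Sigma_0$, we also have
\begin{equation}\label{nu}
\int_0^{\Sigma/2}\nu\,d\sigma\geq\frac12,\qquad \int_0^\Sigma(1-\sigma/\Sigma)^{s-1}\nu\,d\sigma\leq2\quad\mbox{for }\Sigma\geq\Sigma_0,
\end{equation}
since both integrals tend to $1$ as $\Sigma\to\infty$.

\medskip\noindent
{\bfseries Step 1.} By \eqref{beta} we have $-\partial_tW/W^\flat=p\beta+a(\beta-1)$. If $\Sigma\geq\Sigma_0$, then $\beta-1\leq2(q-1)$ by \eqref{ratio}. Moreover, $(\beta-1)/\ve$ is the mean of $\sigma$ for the weight $(\sigma-\Sigma)_+^{-s}\nu(\sigma)$. It is continuous in $\Sigma$ and has a finite limit as $\Sigma\to-\infty$, so it is bounded for $\Sigma\leq\Sigma_0$. Hence
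$$-\partial_tW/W^\flat\leq p+2(p+a)qv+C_N(1+a)\ve.$$

\medskip\noindent
{\bfseries Step 2.} By \eqref{omega}, $\nabla P_W=xZ(q)$ with $Z(q)=\int\omega(q/(1+\ve\sigma))\nu\,d\sigma$. Thus
$$\frac{\dv(W\nabla P_W)}{W^\flat}=-2qZ+\frac{W}{W^\flat}\,(nZ+2qZ').$$
This vanishes for $q\leq1$. For $q>1$ we have $\omega(q)\approx v^s$ and $q\omega'(q)\leq Cv^{s-1}$. It follows that
$$Z\leq Cv^s,\qquad qZ'\leq Cv^{s-1}\int_0^\Sigma(1-\sigma/\Sigma)^{s-1}\nu\,d\sigma,$$
with $C$ independent of $N$.

If $0<\Sigma\leq\Sigma_0$, these bounds give $Z\leq C_N\ve^s$ and $qZ'\leq C_N\ve^{s-1}$, while $W/W^\flat\leq C_N\ve$ and $qv^s\leq C_N\ve^s$.

If $\Sigma\geq\Sigma_0$, then \eqref{nu} gives $qZ'\leq Cv^{s-1}$ and
$$Z\geq\tfrac12\,\omega\big(2q/(q+1)\big)\geq c_0v^s,$$
with $c_0$ independent of $N$. By \eqref{ratio}, the second term above is then at most $(C/N)qv^s$. We choose $N_1$ such that $C/N_1\leq c_0$. In all cases we arrive at
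$$\dv(W\nabla P_W)/W^\flat\leq-c_0qv^s+C_N\ve^s.$$

\medskip\noindent
{\bfseries Step 3.} It remains to estimate the integral in $\cR$. For $|y|\leq1$,
$$2(\beta-x\cdot y)=|x-y|^2+(\beta-|x|^2)+(\beta-|y|^2)\geq|x-y|^2+1-|y|^2.$$
So these $y$ contribute at most $-I$ to $\cR$.

A positive contribution arises only if $x\cdot y>\beta$. In this case $|y|>1$, and by \eqref{beta} and \eqref{w},
$$|x||x-y|\geq x\cdot(y-x)>\beta-|x|^2\geq\ve/C_N.$$
With $m:=(1-s)^2$ this yields $x\cdot y-\beta\leq C_N\ve^{-m}(|x||x-y|)^{1+m}$. Note that $\alpha+1-m=n-s^2$, and that $G(y)\leq W(y)\leq C_N\ve^{1-s}|y|^{2(1-s-N)}$ for $|y|>1$. Therefore the positive contribution is at most
$$C_N\ve^{-m}|x|^{1+m}\int_{|y|>1}\frac{W(y)}{|x-y|^{n-s^2}}\,dy\leq C_N\ve^{1-s-m}(1+q)\leq C_N\ve^\theta(2+qv).$$
Adding the three estimates, we obtain \eqref{basicineq}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
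\section{The Lyapunov Functional}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
If $b>1$, then $B_b$ has more mass than $\rho$. By \eqref{basicineq}, the missing mass lowers the barrier, wherever it is located. This already gives exponential convergence from arbitrarily large data.

\begin{theorem}\label{global}
There are $\kappa,a_1>0$, depending only on $n$ and $s$, and for each $N\geq N_1$ a number $\ve_N\in(0,1]$, with the following property. Let $\rho$ be a weak solution of \eqref{fp} with mass $M$, and suppose
$$\rho_0\leq W^N_{b_0,\ve_0},\qquad b_0>1,\qquad 0<\ve_0^\theta\leq\ve_N(1-1/b_0).$$
Then $\rho(t)\leq W^N_{b(t),\ve(t)}$ for all $t\geq0$, where
$$b(t)=1+(b_0-1)e^{-\kappa t},\qquad \ve(t)=\ve_0e^{-a_1t}.$$
\end{theorem}

\begin{proof}
Let $c_2:=3^{-\alpha}c_1M$, and set
$$a_1:=c_0/8,\qquad \kappa:=\min\{1,\,c_0/12,\,c_2/2,\,\theta a_1\}.$$
We have $p=\kappa(1-1/b)$ and $1-1/b\geq(1-1/b_0)e^{-\kappa t}$. Hence $\eta\leq\k(1-1/b)$, with $\k:=\kappa$, as soon as $\ve_N$ is small enough. Then $2p+2a_1+\eta\leq c_0/2$. Since $v^s\geq v$, Proposition \ref{basic} yields
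$$\cR/b\leq2\kappa(1-1/b)-I/b-c_0qv/2.$$
For $q\geq2$ we have $qv\geq1$, and the right-hand side is negative. For $q\leq2$ we use $G\geq B_b-\rho$ and $|x-y|\leq3\sqrt b$ to obtain
$$I\geq c_1(3\sqrt b)^{-\alpha}\big(|B_b|_1-M\big)=c_2\big(b-b^{-\alpha/2}\big)\geq c_2(b-1).$$
So $\cR\leq0$ everywhere, and Lemma \ref{comparison} applies.
\end{proof}

For a bounded density $\rho$ with compact support and mass $M$ we define
$$\Phi(\rho):=\inf\{b:\,\rho\leq B_b\}.$$
Then $\Phi\geq1$, with equality only for $\rho=B$, and $|\rho-B|_1\leq2M(\Phi(\rho)^{\alpha/2+1}-1)$. Letting $\ve_0\to0$ in Theorem \ref{global}, we find that $\Phi$ is a strict Lyapunov functional.

\begin{corollary}\label{lyapunov}
If $\rho_0$ is bounded, with compact support and mass $M$, then every weak solution satisfies
$$\Phi(\rho(t))-1\leq e^{-\kappa t}\big(\Phi(\rho_0)-1\big),\qquad t\geq0.$$
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
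\section{The Stability Result}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Next we improve the rate $\kappa$ to $\lambda_*$. For this we bound the kernel of $I$ from below by a polynomial, so that $I$ is controlled by finitely many modes of the linearization. Let $a_2:=3/\theta$.

\begin{lemma}\label{polynomial}
There are a polynomial $\Pi\geq0$ on $\R^n\times\R^n$ and a number $\delta\in(0,1/4]$, depending only on $n$ and $s$, such that $c_0\delta^{s-1}\geq2a_2+3$ and\\
(a) $\Pi(x,y)\leq c_1\big(|x-y|^2+(1-|y|^2)_+\big)|x-y|^{-\alpha-2}$ for $|x|,|y|\leq2$;\\
(b) $\int(B_b-B)(y)\,\Pi(x,y)\,dy\geq3(b-1)$ for $|x|\leq1+\delta$ and $1\leq b\leq1+\delta$.
\end{lemma}

\begin{proof}
Let $J_i$ be the minimum of $i\in\mathbb N$ and the right-hand side of (a). It is continuous and positive. For $|x|\leq1$ we have
$$\int_{|y|<1}(1-|y|^2)^{1-s}|x-y|^{-n-2+2s}\,dy=\infty.$$
This includes the case $|x|=1$, where the integral behaves like $\int_0^1r^{s-2}\,dr$. By monotone convergence and Dini's theorem there is an $i$ with
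$$\int J_i(x,y)\dot B_1(y)\,dy\geq8\quad\mbox{for all }|x|\leq1.$$
Approximating $\sqrt{3J_i/4}$ uniformly by a polynomial and squaring, we find $\Pi\geq0$ with $J_i/2\leq\Pi\leq J_i$ for $|x|,|y|\leq2$. This gives (a).

The function $(b,x)\mapsto\int\dot B_b(y)\Pi(x,y)\,dy$ is continuous, and it is at least $4$ for $b=1$, $|x|\leq1$. Hence (b) holds for small $\delta$.
\end{proof}

Let $d\geq2$ be an upper bound for the degree of $\Pi$. We fix $N_0=N_0(n,s)$ such that
$$N_0\geq N_1+n+d,\qquad a_1N_0>a_2N_1+4.$$
For the rest of this section, $\rho$ is a weak solution with
\begin{equation}\label{data}
\rho_0\leq C(1+|x|^2)^{-N_0},\qquad \int\rho_0\,dx=M,\qquad \int x\rho_0\,dx=0.
\end{equation}
Choose $\ve_0^\theta=\ve_{N_0}/2$. By \eqref{tails}, $\rho_0\leq W^{N_0}_{b_0,\ve_0}$ if $b_0\geq2$ is large enough. Hence Theorem \ref{global} applies. In particular, $\rho$ is uniformly bounded, and by \eqref{tails}
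\begin{equation}\label{far}
\rho(t,x)\leq Ce^{-a_1N_0t}|x|^{2(1-s-N_0)}\quad\mbox{for }|x|^2\geq1+\delta/2\mbox{ and large }t.
\end{equation}

We say that $\rho$ {\em has rate} $\mu>0$ if, for some $N\in\{N_0,N_1\}$ and all large $t$,
$$\rho(t)\leq W^N_{b(t),\ve(t)}\qquad\mbox{with }b(t)\geq1,\quad b(t)-1+\ve(t)\leq Ce^{-\mu t}.$$
By Theorem \ref{global}, $\rho$ has rate $\kappa$. Since $\rho$ and $B$ have equal mass, rate $\mu$ implies
\begin{equation}\label{L1}
|\rho(t)-B|_1\leq2\int(W-B)\,dx\leq Ce^{-\mu t}.
\end{equation}

\begin{theorem}\label{stability}
Every weak solution subject to \eqref{data} has rate $\lambda_*$. If $\rho_0$ has compact support, then moreover $\Phi(\rho(t))\leq1+Ce^{-\lambda_*t}$.
\end{theorem}

\begin{proof}
Suppose that $\rho$ has rate $\mu_0$, and let $\mu_0<\mu\leq\lambda_*$ with $\mu<(1+\gamma)\mu_0$. We show that $\rho$ has rate $\mu$. Finitely many applications of this claim prove the first assertion.

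\medskip\noindent
{\bfseries Step 1.} Let $f=\rho-B$. By \eqref{L1} and \eqref{far},
$$\int\jx^d|f|\,dx\leq Ce^{-\mu_0t}.$$
For every $b\geq1$ we have $\int_{1<|x|<2}(|x|-1)^sB_b\,dx\leq C(b-1)^2$. Averaging this with respect to $\nu$, and using \eqref{far} for $|x|\geq2$, we get
$$\int\jx^d(|x|-1)_+^s\rho\,dx\leq Ce^{-2\mu_0t}.$$
By Theorem \ref{global} and the choice of $N_0$, polynomials of degree at most $d$ are admissible in \eqref{weak}. Lemma \ref{remainder} now shows that $m(t):=\int\psi_{\ell,j}f\,dx$, for $\ell+2j\leq d$, satisfies
$$m'+\lambda_{\ell,j}m=O\big(e^{-(1+\gamma)\mu_0t}\big).$$
If $\ell+2j\leq1$, then $m=0$, because of the mass and the centre of mass. Otherwise $\lambda_{\ell,j}\geq\lambda_*\geq\mu$, and so $m=O(e^{-\mu t})$. Expanding $\Pi(x,\cdot)$ in the $\psi_{\ell,j}$, we conclude that
\begin{equation}\label{moments}
\sup_{|x|\leq2}\Big|\int\Pi(x,y)f(t,y)\,dy\Big|\leq C_1e^{-\mu t},\qquad t\geq0.
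\end{equation}

\medskip\noindent
{\bfseries Step 2.} For a large $t_0$ we introduce the new barrier
$$W=W^{N_1}_{b(t),\ve(t)},\qquad b(t)=1+\delta e^{-\mu(t-t_0)},\qquad \ve(t)=e^{-a_2t},\qquad t\geq t_0.$$
By \eqref{tails}, \eqref{far} and $a_1N_0>a_2N_1$, we have $\rho\leq W$ in the region $|x|^2\geq1+\delta/2$, for all $t\geq t_0$, if $t_0$ is large.

In the region $|x|^2\leq1+\delta/2$, the barrier of Theorem \ref{global} tends to $B$ uniformly, while $B_{1+\delta}-B$ has a positive lower bound. Hence $\rho(t_0)\leq B_{1+\delta}\leq W(t_0)$ there, if $t_0$ is large.

By Lemma \ref{comparison}, it remains to verify $\cR\leq0$ for $|x|^2\leq1+\delta/2$. For these $x$ we have $v\leq\delta$. Furthermore, $p=\mu(b-1)/b\leq1$ and $\eta\leq Ce^{-3t}\leq1$. By the choice of $\delta$, the last two terms in \eqref{basicineq} have a nonpositive sum. Since $\mu<2$, we obtain
$$\cR\leq2(b-1)+Ce^{-3t}-I.$$
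Now we use $G\geq B_b-\rho$ and $\Pi\geq0$, together with Lemma \ref{polynomial} and \eqref{moments}:
\begin{align*}
I(x)&\geq\int_{|y|^2\leq b}(B_b-\rho)(y)\,\Pi(x,y)\,dy\\
&\geq\int_{\R^n}(B_b-\rho)(y)\,\Pi(x,y)\,dy\geq3(b-1)-C_1e^{-\mu t}.
\end{align*}
Thus
$$\cR\leq\big(C+C_1-\delta e^{\mu t_0}\big)e^{-\mu t},$$
which is negative if $t_0$ is large. So $\rho\leq W$ for $t\geq t_0$. As $a_2>\mu$, this means that $\rho$ has rate $\mu$.

\medskip\noindent
{\bfseries Step 3.} Suppose $\rho_0$ has compact support. By Corollary \ref{lyapunov}, $\rho\leq B_{1+\delta/2}$ for large $t$. Then Step 2, with $\mu=\lambda_*$, remains valid for $\ve(t)=\ve_0e^{-a_2t}$ with any $\ve_0\in(0,1]$, and $t_0$ does not depend on $\ve_0$. Letting $\ve_0\to0$ gives $\rho(t)\leq B_{b(t)}$ for $t\geq t_0$. The interval $[0,t_0]$ is covered by Corollary \ref{lyapunov}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
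\section{Global Convergence and Optimality}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We return to the original variables. Note that
$$e^{-\lambda_*t}=(1+(\alpha+2)\tau)^{-2/(n+2)}.$$
After a translation and a scaling, Theorem \ref{stability} and \eqref{L1} give our main result.

\begin{theorem}\label{main}
Let $n\geq2$ and $0<s<1$. There is a number $N_0=N_0(n,s)$ with the following property. Suppose that
$$0\leq u_0\leq C(1+|x|^2)^{-N_0},\qquad u_0\not\equiv0.$$
Let $x_0$ be the centre of mass of $u_0$, and let $b$ be determined by $|B_b|_1=|u_0|_1$. Then every weak solution of \eqref{pme} satisfies
$$|u(\tau,\cdot+x_0)-U_b(\tau)|_1\leq C(1+\tau)^{-2/(n+2)},\qquad \tau\geq0.$$
If $u_0$ has compact support, then in addition
$$u(\tau,x+x_0)\leq U_{b(\tau)}(\tau,x),\qquad b(\tau)=b+C(1+\tau)^{-2/(n+2)}.$$
In particular, the support of $u(\tau)$ lies in the ball with centre $x_0$ and radius $L(\tau)\sqrt{b(\tau)}$.
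\end{theorem}

These rates are attained by solutions with ellipsoidal supports.

\begin{proposition}\label{optimal}
There are weak solutions of \eqref{pme}, with bounded and compactly supported initial values, mass $M$ and centre of mass $0$, such that
$$\liminf_{\tau\to\infty}\tau^{2/(n+2)}|u(\tau)-U_1(\tau)|_1>0.$$
\end{proposition}

\begin{proof}
For $r=(r_1,r_2)$ near $r_*=(1,1)$, let $E={\rm diag}(r_1,r_2,\ldots,r_2)$ and $\rho_r(x)=B(E^{-1}x)/\det E$. In polar coordinates,
$$K\rho_r(Ex)=\frac{c_{n,s}}2\int_{S^{n-1}}|E\xi|^{-\alpha}\int_\R|\sigma|^{2s-1}B(x+\sigma\xi)\,d\sigma\,d\xi.$$
We use the classical one-dimensional identity
$$\int_\R|\sigma|^{2s-1}\big(R^2-(\sigma+z)^2\big)_+^{1-s}\,d\sigma=cR^2+c'z^2,\qquad |z|\leq R,$$
with $z=x\cdot\xi$ and $R^2=1-|x|^2+z^2$. It shows that, on the support of $\rho_r$, the potential $K\rho_r$ is a quadratic polynomial which has the symmetries of $E$ and depends smoothly on $r$. Hence $\rho_{r(t)}$ solves \eqref{fp} if $r'=X(r)$, with a smooth vector field $X$. By symmetry, $X$ is tangent to the line $r_1=r_2$, and $X(r_*)=0$.

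The moments of $\rho_r-B$ against $x_1^2-x_2^2$ and against $\psi_{0,1}$ are nonzero multiples of $r_1^2-r_2^2$ and of $r_1^2+(n-1)r_2^2-n$, respectively. They are local coordinates near $r_*$. For $\rho=\rho_r$, the right-hand side in Lemma \ref{remainder} is $O(|r-r_*|^{1+\gamma})$. So in these coordinates $X'(r_*)={\rm diag}(-\lambda_*,-\alpha-2)$, and solutions starting near $r_*$ converge to $r_*$ exponentially.

Since the line $r_1=r_2$ is invariant, the first moment $m$ satisfies
$$m'=-\big(\lambda_*+O(|r-r_*|)\big)m.$$
If $r_1(0)\neq r_2(0)$, then $e^{\lambda_*t}m(t)$ has a nonzero limit. As $|m|\leq C|\rho_r-B|_1$, the assertion follows.
\end{proof}

\begin{remark}
(i) If $x_0\neq0$ and the solution is not recentred, the distance $|u(\tau)-U_b(\tau)|_1$ is of the exact order $\tau^{-1/(n+2-2s)}$. This follows from Theorem \ref{main} and $\lambda_*>1$, and corresponds to the eigenvalue $\lambda_{1,0}=1$.\\
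(ii) Theorem \ref{main} covers the exponentially decaying data of \cite{CV11b,CHSV15}. We have not tried to optimize $N_0$, and data which merely have a finite second moment are not covered.\\
(iii) No regularity of the free boundary is used, and none is asserted.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: A Chain Rule}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Here we justify \eqref{entropy}, by the commutator method of Constantin, E and Titi \cite{CET94}.

\begin{lemma}\label{chain}
Let $\rho$ be a weak solution of \eqref{fp} with finite second moment, let $W$ be as in Section 4, and suppose $\rho(t_0)\leq W(t_0)$. Then $H(t)$ equals the integral over $(t_0,t)$ of the right-hand side of \eqref{entropy}.
\end{lemma}

\begin{proof}
Let a superscript $h$ denote spatial mollification at scale $h$. Then
$$\partial_t\rho^h=\dv\big(\rho^h\nabla P_{\rho^h}+R_h\big),\qquad R_h:=(\rho\nabla P_\rho)^h-\rho^h(\nabla P_\rho)^h.$$
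Fix $\vartheta>0$ and put $\tilde W=W+\vartheta$. We test this equation with
$$\varphi=\big(\log(\rho^h/\tilde W)\big)_+,$$
which has bounded support, locally uniformly in time, by the moment bound. With $\tilde F=(\rho^h-\tilde W)_+$ we have
$$\rho^h\nabla\varphi=\nabla\tilde F-\tilde F\nabla\log\tilde W.$$
This gives \eqref{entropy} for $(\rho^h,\tilde W)$, up to the term $-\int R_h\cdot\nabla\varphi\,dx$.

To estimate this term, set $Y=\nabla K\rho$, and denote by $D_z$ the difference operator with increment $z$, $|z|\leq h$. Since $|Y|_{\dot H^s}=|\rho|_{\dot H^{1-s}}$, we have
$$\sup_z|D_zY|_2\leq Ch^s|\rho|_{H^{1-s}},\qquad \sup_z|D_zY|_2=o(h^s)\quad\mbox{for a.e.\ }t.$$
Furthermore,
$$|D_z\rho|_4^2\leq2|\rho|_\infty|D_z\rho|_2\leq Ch^{1-s}|\rho|_{H^{1-s}},\qquad |\nabla\rho^h|_4\leq Ch^{-1}\sup_z|D_z\rho|_4.$$
The part $R_h^Y$ of $R_h$ which comes from $Y$ equals an average of $D_z\rho\,D_zY$ minus $(\rho-\rho^h)(Y-Y^h)$. Hence
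$$\int|R_h^Y||\nabla\rho^h|\,dx\leq Ch^{-1}\sup_z|D_z\rho|_4^2\,\sup_z|D_zY|_2.$$
This tends to zero for a.e.\ $t$, and it is dominated by $C|\rho|_{H^{1-s}}^2\in L_{1,loc}$. The part of $R_h$ which comes from the drift $x$ is $O(h)$ in $L_2$, while $|\nabla\rho^h|_2\leq Ch^{-s}|\rho|_{H^{1-s}}$. Finally,
$$|\nabla\varphi|\leq C_\vartheta(|\nabla\rho^h|+\rho^h).$$
Therefore the time integral of $\int R_h\cdot\nabla\varphi\,dx$ tends to zero as $h\to0$.

Now let first $h\to0$ and then $\vartheta\to0$. In both limits $\tilde F$ converges strongly in $L_{2,loc}(L_1\cap L_2)$ and weakly in $L_{2,loc}(H^{1-s})$. Also $\rho^h\to\rho$ strongly in these spaces, and $\jx\nabla\log\tilde W$ and $\partial_t\log\tilde W$ are uniformly bounded. So the right-hand side of \eqref{entropy} passes to the limit.

On the left-hand side we use that $\rho^h(t)\to\rho(t)$ in $L_1$ for each $t$, and then monotone convergence in $\vartheta$. At $t=t_0$ the limit is zero, since $\rho(t_0)\leq W(t_0)$.
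\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
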